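# Conformal fundamental forms of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(d,k)$ for which hypersurfaces in conformal $d$-manifolds have a $k$-th conformal fundamental form. Such a form exists unless $d$ is odd and $(d+3)/2\le k\le d$, and we give an explicit formula whenever it exists. In even dimensions the resulting infinite sequence is a complete and unconstrained system of formal invariants of the embedding. We use it to characterize Poincaré–Einstein structures to infinite order and to disprove a conjecture of Blitz and Gover.

## 1. Introduction

Let $\Sigma$ be a cooriented hypersurface in, or the boundary of, a Riemannian manifold $(M^d,g)$, with $d=n+1\ge3$. In Fermi coordinates $g=dr^2+h_r$. Put
$$h=h_0,\qquad h^{(i)}=\partial_r^ih_r|_{r=0},\qquad \nu=\partial_r,\qquad H=\tfrac1{2n}\operatorname{tr}_hh^{(1)}.$$
Bars denote objects intrinsic to $(\Sigma,h)$, and tf denotes the trace-free part. We write $P$ for the Schouten tensor and $J$ for its trace. Indices $a,b,c$ are tangential.

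A *natural tensor* on $\Sigma$ is a universal linear combination of contractions of products of $h$, $\bar\nabla^l\bar R$ and $\bar\nabla^lh^{(i)}$. By the Gauss, Codazzi and Riccati equations, this agrees with the usual definition in terms of the curvature of $g$ and the second fundamental form. We give $\bar\nabla^l\bar R$ order $l+2$ and $\bar\nabla^lh^{(i)}$ order $l+i$.

Throughout, $j=k-1\ge1$. Let $F$ be a natural trace-free symmetric 2-tensor with $F[\Omega^2g]=\Omega^{2-j}F[g]$. Constant rescalings show that $F$ has order $j$, so
$$F=\lambda\operatorname{tf}h^{(j)}+\big(\text{terms involving only }h,h^{(1)},\dots,h^{(j-1)}\big).\tag{1}$$
Following [BGW], $F$ is a *$k$-th conformal fundamental form* if it has transverse order $j$, that is, if $\lambda\ne0$. The first example is the trace-free second fundamental form $F_2=\frac12\operatorname{tf}h^{(1)}$.

### Previous results

- For odd $d$, forms exist for $k\le(d+1)/2$ (Blitz–Gover–Waldron [BGW]). For $d=3$ the Cotton tensor also gives $k=4$.
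- For even $d$, they exist for $k\le d-1$, and the obstruction tensor gives $k=d+1$ (Blitz [B1]).
- For even $d$, one exists for $k=d$. This is the main theorem of Blitz–Gover [BG, Theorem 1.1]. The proof is variational and gives no general closed formula.
- For odd $d\ge5$, none exists for $(d+3)/2\le k\le d-1$ (Blitz [B3]). That paper explicitly leaves $k\ge d$ aside.

### New results

**Theorem A.** *Let $d\ge3$ and $k\ge2$. A $k$-th conformal fundamental form exists in dimension $d$ if and only if*
$$d\text{ is even},\qquad\text{or}\qquad k\le\tfrac{d+1}2,\qquad\text{or}\qquad k\ge d+1 .$$
*In these cases, for $k\ge3$, such a form $F_k$ is given by (4) if $d$ is odd or $k\le d$, and by (7) otherwise.*

The new cases are existence for all $k\ge d+2$ when $d$ is even, existence for all $k\ge d+1$ when $d$ is odd (apart from the Cotton tensor), and nonexistence for $k=d$ when $d$ is odd. Thus in odd dimensions the forms reappear after a finite gap. Formula (4) also gives a closed expression in the Blitz–Gover case. Our proofs do not use the results listed above.

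**Theorem B.** *Let $d$ be even.*

1. *Given a metric $h$ and arbitrary trace-free symmetric 2-tensors $T_2,T_3,\dots$ on $\Sigma$, there is a metric $g$ near $\Sigma\times\{0\}\subset\Sigma\times\mathbb R$ that induces $h$ and has $F_k[g]=T_k$ for all $k$.*
2. *Let $g,g'$ induce the same metric on $\Sigma$, and let $1\le m\le\infty$. They have the same $F_k$ for all $k\le m+1$ if and only if $\Phi^*g'=\Omega^2g+O(r^{m+1})$ for some $\Omega>0$ and some diffeomorphism $\Phi$ of neighbourhoods of $\Sigma$ that fixes $\Sigma$ pointwise and preserves the coorientation.*
3. *Every conformally covariant natural tensor is a contraction polynomial in $h$, $\bar\nabla^l\bar R$ and $\bar\nabla^lF_k$.*

Part 3 was proved in [B2] conditionally on the existence of the forms.

Call $(M,[g])$ *formally Poincaré–Einstein (PE)* along $\Sigma$ if, for some smooth defining function $\sigma$, the metric $g_+=\sigma^{-2}g$ satisfies $\operatorname{Ric}(g_+)+ng_+=O(\sigma^\infty)$. Let $\mathcal O$ be the Fefferman–Graham obstruction tensor.

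**Theorem C.** *For even $d$ the following are equivalent.*

- (a) *$(M,[g])$ is formally PE along $\Sigma$.*
- (b) *$F_k=0$ for all $k\ne d$, and $\operatorname{div}_hF_d=0$.*
- (c) *$F_2=\dots=F_{d-1}=0$, and $\mathcal O$ vanishes to infinite order along $\Sigma$.*

*In that case, in the normal form $g_+=r^{-2}(dr^2+h_r)$,*
$$F_d=(-1)^{d/2}\frac{(d-3)!!}{2\,(d-2)!!}\,h^{(n)}.\tag{2}$$

This extends the finite-order criterion of [BGW] to infinite order. It also makes explicit the identification of $F_d$ with the Neumann data in [BG, Theorem 1.2]. For related results when $d=4$ see [AW].

At the end of [BG] it is conjectured that, when $\mathcal O=0$, the conditions $F_2=\dots=F_{d/2}=0$ already imply (a). For $d=4$ this is asserted as Theorem 1.5 of the arXiv version. Both statements are false, and (c) is a correct replacement.

**Theorem D.** *For every even $d\ge4$ there is a compact Riemannian $d$-manifold with $\mathcal O=0$ and with $F_2=\dots=F_{d/2}=0$ on its boundary, which is not formally PE along its boundary.*

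### Test metrics

To compute $\lambda$ in (1) we use
$$g_\epsilon=dr^2+(\delta_{ab}+\epsilon r^je_{ab})\,dx^adx^b,$$
where $e$ is constant, symmetric and trace-free. A dot denotes $d/d\epsilon$ at $\epsilon=0$. Then $\dot F=j!\,\lambda e$. We write $(a)_l=a(a+1)\cdots(a+l-1)$.

## 2. The ambient formula

We use the following facts from [FG, Chapter 3 and Propositions 6.1, 6.2, 6.5].

**(A1)** The ambient metric of $g$ is $\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$, where $g_\rho=g$ at $\rho=0$ and, with $'=\partial_\rho$,
$$\rho g''_{il}-\rho g^{pq}g'_{ip}g'_{lq}+\tfrac12\rho g^{pq}g'_{pq}g'_{il}-(\tfrac d2-1)g'_{il}-\tfrac12g^{pq}g'_{pq}g_{il}+\operatorname{Ric}(g_\rho)_{il}=0.\tag{3}$$
For odd $d$, Ricci-flatness determines $g_\rho$ to infinite order. For even $d$, (3) is imposed modulo $O(\rho^{d/2-1})$ and recursively determines $g_\rho$ modulo $O(\rho^{d/2})$. The trace-free part of the next coefficient of (3) is a nonzero multiple of
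$$\mathcal O=\Delta^{d/2-2}(\Delta P-\nabla^2J)+\text{terms nonlinear in curvature}.$$
This tensor is natural, trace-free, divergence-free and conformally covariant of weight $2-d$.

**(A2)** Let $T=t\partial_t$, and give $T,\partial_i,\partial_\rho$ strengths $0,1,2$. Call a component of $\tilde\nabla^p\tilde R$ at $t=1,\rho=0$ *admissible* if $d$ is odd or its total strength is at most $d+1$. Admissible components depend only on the determined coefficients of $g_\rho$, and are natural tensors of $g$. An admissible component for $e^{2\omega}g$ is $e^{2\omega}$ times the expression obtained for $g$ by substituting
$$T\mapsto T,\qquad\partial_i\mapsto\partial_i+\omega_iT,\qquad\partial_\rho\mapsto e^{-2\omega}\big(\partial_\rho-\nabla\omega-\tfrac12|d\omega|^2T\big).$$

**(A3)** With the derivative arguments written after the semicolon,
$$\tilde\nabla^p\tilde R(u_1,u_2,u_3,T;v_1,\dots,v_p)=-\sum_{s=1}^p\tilde\nabla^{p-1}\tilde R(u_1,u_2,u_3,v_s;v_1,\dots,\widehat{v_s},\dots,v_p).$$

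Our sign convention is that $R_{1212}$ is a sectional curvature.

Let $N=\nu-HT$; this is the normal tractor of [BEG]. Let $k\ge3$, and assume $k\le d$ if $d$ is even. For $u,v\in T\Sigma$ define
$$F_k(u,v)=\operatorname{tf}\,\tilde\nabla^{k-3}\tilde R(N,u,N,v;N,\dots,N).\tag{4}$$
For example, $F_3=W(\nu,\cdot,\nu,\cdot)$, where $W$ is the Weyl tensor.

**Proposition 1.** *The tensor (4) is natural, symmetric and conformally covariant of weight $2-j$. Its leading coefficient is*
$$\lambda=-\frac12\prod_{l=1}^{\lfloor j/2\rfloor}\frac{n-2j+2l}{d-2l}.\tag{5}$$

*Proof.* The components in (4) have strength at most $k+1$, so they are admissible. Symmetry is the pair symmetry of $\tilde R$.

For $\hat g=e^{2\omega}g$ we have $\hat\nu=e^{-\omega}\nu$ and $\hat H=e^{-\omega}(H+\nu\omega)$. Hence the substitution in (A2) sends $\hat N$ to $e^{-\omega}N$. It adds multiples of $T$ to $u$ and $v$. These contribute nothing: by (A3), putting $v=T$ produces only terms with $N$ in both the third and fourth slots, and the same holds for $u$ by symmetry. Since $N$ occurs $j$ times, $F_k[\hat g]=e^{(2-j)\omega}F_k[g]$.

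Now take the test metrics, and set the undetermined coefficients of $g_\rho$ to zero when $d$ is even. The variation $\dot g_\rho$ is linear in $e$, independent of $x$, and $O(n)$-equivariant. Hence $\dot g_\rho=\phi(r,\rho)e$ for a scalar $\phi$. Linearizing (3) gives
$$2\rho\phi_{\rho\rho}+(2-d)\phi_\rho=\phi_{rr},\qquad\phi(r,0)=r^j.$$
With $m=\lfloor j/2\rfloor$, which is less than $d/2$ when $d$ is even, the solution is
$$\phi=\sum_{l=0}^m\frac{j!\;r^{j-2l}\rho^l}{(j-2l)!\,2^l\,l!\,(1-d/2)_l}.$$

Use the coordinates
$$t,\qquad y=tx,\qquad z=tr,\qquad s=t\big(\rho-\tfrac12(|x|^2+r^2)\big).$$
In them the unperturbed ambient metric is the flat metric $2\,dt\,ds+dy^2+dz^2$. At the point $t=1$, $y=z=s=0$ we have $N=\partial_z$ and $\partial_{x^a}=\partial_{y^a}$.

The variation $\gamma=t^2\phi\,e_{ab}dx^adx^b$ of $\tilde g$ satisfies $\gamma(\partial_z,\cdot)\equiv0$, because $x=y/t$. So the variation of $\tilde R(\partial_z,\partial_{y^a},\partial_z,\partial_{y^b})$ is $-\frac12\partial_z^2\gamma_{ab}$. As the background is flat, the variation of $\tilde\nabla^p\tilde R$ is obtained by ordinary differentiation. On the line $t=1$, $y=0$, $s=0$ we have $r=z$ and $\rho=z^2/2$. Thus
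$$\dot F_k=-\tfrac12\,\partial_z^j\big[\phi(z,z^2/2)\big]\,e,\qquad\text{so}\qquad
\lambda=-\frac12\sum_{l=0}^m\frac{(-j/2)_l\,((1-j)/2)_l}{l!\,(1-d/2)_l}.$$
The two numerator parameters are $-m$ and $b=\frac12-j+m$, in some order. By the Chu–Vandermonde identity the sum equals $(1-d/2-b)_m/(1-d/2)_m$, which gives (5). ∎

The product (5) vanishes exactly when $n=2(j-l)$ for an integer $1\le l\le j/2$. This means that $n$ is even and $n/2<j\le n$, or equivalently that $d$ is odd and $(d+3)/2\le k\le d$. This proves the existence part of Theorem A, except for even $d$ and $k>d$.

## 3. Even dimensions beyond the critical order

Let $d$ be even and $j\ge d$. The components in (4) are no longer all admissible, so we differentiate $\mathcal O$ instead. We use iterated Thomas operators contracted with the normal tractor, as in [GP].

We recall the tractor calculus of [BEG]. A metric determines the splitting tractors $X,Z_i,Y$, of weights $1,1,-1$. Their only nonzero inner products are $X\cdot Y=1$ and $Z_i\cdot Z_l=g_{il}$. As weighted objects they transform by $\hat X=X$ and $\hat Z_i=Z_i+\omega_iX$. The normal tractor $N=\nu^iZ_i-HX$ is invariant. On tractors of weight $w$, the operator
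$$D=(d+2w-2)(wY+Z^i\nabla_i)-X(\Delta+wJ)$$
is invariant and lowers the weight by one. For a flat metric,
$$\nabla_iX=Z_i,\qquad\nabla_iZ_l=-\delta_{il}Y,\qquad\nabla_iY=0 .$$

Since $X\wedge Z_i=X\otimes Z_i-Z_i\otimes X$ is invariant,
$$U=\mathcal O^{il}\,(X\wedge Z_i)\otimes(X\wedge Z_l)$$
is an invariant tractor of weight $2-d$. Put $p=j-d+2\ge2$ and define, along $\Sigma$,
$$S_{BE}=N^AN^CN^{I_1}\cdots N^{I_p}\,D_{I_1}\cdots D_{I_p}U_{ABCE}.\tag{6}$$
This is a symmetric invariant tractor of weight $-j$. Its components $s=S(X,X)$, $s_a=S(Z_a,X)$ and $s_{ab}=S(Z_a,Z_b)$ have weight $2-j$. Define
$$F_k=\operatorname{tf}\Big[s_{ab}+\frac2j\bar\nabla_{(a}s_{b)}+\frac1{j(j-1)}\bar\nabla_a\bar\nabla_bs+\frac1{j-1}\bar P_{ab}\,s\Big].\tag{7}$$
The combination in (7) is a known extraction operator (see [BG, §3]). We check its invariance below.

**Proposition 2.** *The tensor (7) is a $k$-th conformal fundamental form.*

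*Proof.* Let $\delta$ denote the infinitesimal conformal variation of a weighted quantity, and put $\omega_{ab}=\bar\nabla_a\bar\nabla_b\omega$. Then $\delta s=0$, $\delta s_a=\omega_as$ and $\delta\bar P_{ab}=-\omega_{ab}$. Modulo multiples of $h$,
$$\begin{aligned}
\delta s_{ab}&=2\omega_{(a}s_{b)},\\
\delta\,\bar\nabla_{(a}s_{b)}&=\omega_{ab}s+\omega_{(a}\bar\nabla_{b)}s-j\,\omega_{(a}s_{b)},\\
\delta\,\bar\nabla_a\bar\nabla_bs&=(2-j)\,\omega_{ab}s+2(1-j)\,\omega_{(a}\bar\nabla_{b)}s .
\end{aligned}$$
These terms cancel in (7). This holds at every metric, so $F_k$ is conformally covariant of weight $2-j$.

For the test metrics, (A1) gives
$$\dot{\mathcal O}=-\frac{j!}{2(d-2)\,(p-2)!}\;r^{p-2}e .$$
Since $\mathcal O=0$ at $\epsilon=0$, the other operations in (6) and (7) may be evaluated in the flat metric. There $N$ extends to the parallel tractor $I=Z_r+rY$, and contraction with $I$ commutes with $D$. We have
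$$I\lrcorner(X\wedge Z_a)=rZ_a,\qquad I\cdot D=(d+2w-2)\nabla_r-r\Delta .$$

Let $E=e^{ab}Z_a\otimes Z_b$. Then $\nabla_rE=0$, and $\Delta E=0$ because $e$ is trace-free. So at weight $w$,
$$I\cdot D\,(r^qE)=q\,(d+2w-q-1)\,r^{q-1}E .$$
We apply this with $q=p-i$ and $w=2-d-i$, for $i=0,\dots,p-1$. The factor in parentheses is then $1-j-i$. Thus $\dot S$ is a constant multiple of $E$, so $\dot s=0$ and $\dot s_a=0$, and
$$\lambda=(-1)^{p+1}\,\frac{p(p-1)\,(j-1)_p}{2(d-2)}\ne0 .\qquad∎$$

## 4. Nonexistence

Let $n$ be even and $n/2<j\le n$. Let $F$ be conformally covariant, as in (1). We show that $\lambda=0$.

**The case $n\ge4$.** Let $F'$ be the linearization of $F$ at $g_0=dr^2+dx^2$. Suppose $\gamma=\gamma_{ab}(r,x)\,dx^adx^b$ is trace-free and divergence-free. Then every contraction involving an index of $\gamma$ vanishes. Hence
$$F'(\gamma)=A\gamma|_{r=0},\qquad A=\sum_{0\le l\le j/2}a_l\,\partial_r^{j-2l}\bar\Delta^l,\qquad a_0=\lambda .$$

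The vector field
$$K=2x_1(x\cdot\partial_x+r\partial_r)-(|x|^2+r^2)\partial_1$$
is tangent to $\Sigma$ and satisfies $\mathcal L_Kg_0=4x_1g_0$. Naturality and conformal covariance give, for every $\gamma$,
$$F'(\mathcal L_K\gamma-4x_1\gamma)=\big(\mathcal L_K+2(j-2)x_1\big)F'(\gamma).$$
The right side vanishes at the origin, since $K$ vanishes there to second order.

Choose a constant trace-free symmetric $e\ne0$ with $e_{1a}=0$. For $1\le l\le j/2$ take $\gamma=\psi e$, where $\psi=r^{j-2l}x_1^{2l-1}$. Then $\mathcal L_K\gamma-4x_1\gamma$ is tangential, with components
$$(K\psi)\,e_{ab}+2\psi\,(\delta_{1a}e_{bc}+\delta_{1b}e_{ac})x^c .$$
It is trace-free. It is also divergence-free, since the two terms have divergences $\mp2(\partial_1\psi)e_{bc}x^c$. The second term is odd in $(x_2,\dots,x_n)$, so its image under $A$ vanishes at the origin. Therefore $A(K\psi)(0)=0$.

We have
$$K\psi=2(j-1)r^{j-2l}x_1^{2l}-(2l-1)(|x|^2+r^2)\,r^{j-2l}x_1^{2l-2}$$
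and $\bar\Delta^l(|x|^2x_1^{2l-2})=2l(n+2l-2)(2l-2)!$. So $A(K\psi)(0)=0$ reads
$$2l\,(2j-n-2l)\,a_l=(j-2l+2)(j-2l+1)\,a_{l-1}.$$
(Recursions of this kind govern Juhl's scalar operators [J].) The integer $l=j-n/2$ lies in $[1,j/2]$, and for it the left side vanishes. So $a_{l-1}=0$, and descending gives $a_0=0$.

**The case $n=2$.** Here $j=2$. Take $g=e^{2\omega}g_0$ with $\omega=x_1x_2$. Then $F[g]=0$ by covariance, and $h^{(1)}=0$. The trace-free Ricci tensor of a surface vanishes, so (1) reduces to $\lambda\operatorname{tf}h^{(2)}=0$. At the origin,
$$\operatorname{tf}h^{(2)}=-2\operatorname{tf}R(\nu,\cdot,\nu,\cdot)=2\,\partial^2\omega\ne0 .$$
Hence $\lambda=0$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Call $g$ *normalized* if $\det h_r=\det h+O(r^\infty)$. This is the familiar volume normalization of conformal Fermi coordinates. We first show that every metric has a normalized rescaling inducing the same $h$.

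If $s$ is a defining function, it is the signed distance to $\Sigma$ for $\hat g=|ds|_g^2\,g$, and
$$\tfrac12\partial_s\log\det\hat h_s=\Delta_{\hat g}s=|ds|_g^{-d}\operatorname{div}_g\big(|ds|_g^{d-2}\nabla s\big).$$
Start with $s=r$. For $i\ge2$, adding $a(x)r^i$ to $s$ changes the divergence by
$$(d-1)\,i(i-1)\,a\,r^{i-2}+O(r^{i-1}).$$
By induction and Borel's lemma, the divergence can be made $O(r^\infty)$ while keeping $|ds|_g=1$ on $\Sigma$.

The normalization says exactly that each $\operatorname{tr}h^{(j)}$ equals a certain universal contraction polynomial in $h^{(1)},\dots,h^{(j-1)}$. By Theorem A, equation (1) for $F_{j+1}$ can be solved for $\operatorname{tf}h^{(j)}$, for every $j$. So for fixed $h$ the map
$$(h^{(1)},\dots,h^{(m)})\longmapsto(F_2,\dots,F_{m+1})$$
is a triangular bijection from normalized jets to lists of trace-free symmetric tensors. Its inverse is given by contraction polynomials in $h$, $\bar\nabla^l\bar R$ and $\bar\nabla^lF_k$. These preserve order if $F_k$ is given order $k-1$.

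Part 1 now follows from Borel's lemma. Part 3 follows by evaluating the tensor on a normalized representative.

For "only if" in part 2, normalize both metrics and identify their Fermi coordinates. For "if", note that $\Omega=1$ on $\Sigma$, and that $h^{(1)},\dots,h^{(m)}$ depend only on the $m$-jet of the metric along $\Sigma$. ∎

## 6. Proof of Theorem C

We use the following result for odd $n$ [FG, Chapter 4, especially Theorem 4.8]. Relative to any boundary representative $h$, a formal PE metric has a normal form $r^{-2}(dr^2+h_r)$. In it $h^{(i)}=0$ for odd $i<n$, and $h^{(n)}$ is trace-free and divergence-free. Every trace-free divergence-free symmetric tensor occurs as $h^{(n)}$.

**Formula (2).** A contraction with two free indices contains an even number of $\bar\nabla$'s. Since $F_d$ has odd order $n$, each of its terms contains some $h^{(i)}$ with $i$ odd. So in normal form only the leading term of (1) survives. Formula (5) with $j=n$ gives (2).

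**(a) ⇒ (c).** Work in $\{\sigma>0\}$, modulo $O(\sigma^\infty)$. This is legitimate because every natural tensor of $g_+$ has at worst a pole of finite order at $\Sigma$.

Put $z=t(1+\rho/2)$ and $\tau=t(1-\rho/2)$. The standard ambient metric of an Einstein metric is
$$2\rho\,dt^2+2t\,dt\,d\rho+t^2(1-\rho/2)^2g_+=dz^2-d\tau^2+\tau^2g_+ .$$
Its Ricci tensor is $\operatorname{Ric}(g_+)+ng_+=O(\sigma^\infty)$. So $(1-\rho/2)^2g_+$ solves the recursion (3) modulo $O(\sigma^\infty)$. Hence $\mathcal O=O(\sigma^\infty)$, and this metric computes the admissible components for $g_+$ modulo $O(\sigma^\infty)$.

The field $\partial_z$ is parallel, so inserting it in the first slot of $\tilde\nabla^p\tilde R$ gives zero. At $t=1$, $\rho=0$ it equals $\partial_\rho+\frac12T$. Let $p\le d-4$, and take the other arguments in $TM\oplus\mathbb RT$. Then the strength is at most $p+5\le d+1$, so (A2) applies with $e^\omega=\sigma^{-1}$. In the scale $g$ we obtain
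$$\tilde\nabla^p\tilde R(\sigma\partial_\rho+\nabla\sigma+\mu T,\ \cdots)=O(\sigma^\infty),\qquad\mu=\frac{1-|d\sigma|_g^2}{2\sigma}.\tag{8}$$

The Einstein condition $P(g_+)=-\frac12g_++O(\sigma^\infty)$ reads
$$\nabla^2\sigma+\sigma P+\mu g=O(\sigma^\infty).\tag{9}$$
So $\mu$ is smooth up to $\Sigma$. On $\Sigma$ it follows that $\nabla\sigma=\nu$, $F_2=0$ and $\mu=-H$. The vector in (8) therefore restricts to $N$, and (4) gives $F_k=0$ for $3\le k\le d-1$.

**(c) ⇒ (b).** For $k>d$, the form $F_k$ is a linear differential operator applied to $\mathcal O$, so it vanishes.

The 1-form $\mathcal O(\nu,\cdot)|_{T\Sigma}$ is natural, conformally covariant and of order $d$. Express it using Theorem B(3). A contraction with one free index has an odd number of $\bar\nabla$'s. Hence there are no purely intrinsic terms of the even order $d$, and no terms containing $F_{d+1}$. So there is a universal constant $c$ such that, whenever $F_2=\dots=F_{d-1}=0$,
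$$\mathcal O(\nu,\cdot)|_{T\Sigma}=c\operatorname{div}_hF_d .$$

The metrics with $h_r=\delta+\epsilon r^nx_1e$ have $F_2=\dots=F_{d-1}=0$. For them $\dot J=0$ and $\dot{\operatorname{Ric}}_{ra}=\frac n2r^{n-1}e_{1a}$. Thus
$$\dot{\mathcal O}_{ra}=\frac{n!}{2(d-2)}\,e_{1a},$$
which is nonzero for suitable $e$. So $c\ne0$, and (c) implies $\operatorname{div}_hF_d=0$.

**(b) ⇒ (a).** Choose a formal PE metric with boundary metric $h$ and with $h^{(n)}$ determined from the given $F_d$ by (2). By the implications already proved, its compactification has the same forms $F_k$ as $g$. Now apply Theorem B(2) with $m=\infty$. ∎

## 7. Proof of Theorem D

By Theorems B and C, the conditions $F_2=\dots=F_{d/2}=0$ say that the structure agrees with a formal PE structure modulo $O(r^{d/2})$. They therefore imply the same conditions for any other choice of fundamental forms that vanish on PE structures, such as those used in [BG].

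For $d=4$ there is an elementary example. The product $S^2_+\times S^2$ of a unit hemisphere and a unit sphere is Einstein, hence Bach-flat, and its boundary is totally geodesic. But $F_3=W(\nu,\cdot,\nu,\cdot)$ has eigenvalues $\frac23,-\frac13,-\frac13$, so it is not formally PE.

For general $d=2q$ we perturb a long cylinder.

**Step 1: reduction to an ODE.** Write the round metric of $S^n\subset\mathbb C^q$ as $\theta^2+\eta$, where $\theta$ is the Hopf form. The Berger metrics
$$B_u=e^{(n-1)u}\theta^2+e^{-u}\eta$$
all have the same volume form. On $S^n\times[0,L]$ let $g_u=dr^2+B_{u(r)}$.

These metrics are invariant under the compact group $G$ generated by $U(q)$ and complex conjugation. On $S^n$ there is no nonzero $G$-invariant 1-form, and the invariant symmetric 2-tensors are spanned by $\theta^2$ and $\eta$. Hence
$$\mathcal O[g_u]=\mathcal H\,\big(dr^2-\tfrac1nB_u\big)+\mathcal E\,\partial_uB_u,$$
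where $\mathcal H$ and $\mathcal E$ are polynomials in $e^{\pm u},u',\dots,u^{(d)}$. By (A1),
$$\mathcal E=c_0u^{(d)}+(\text{terms with lower derivatives}),\qquad c_0=-\tfrac1{2(d-2)}.$$
The identity $\operatorname{div}\mathcal O=0$ gives
$$\mathcal H'=\tfrac12n(n-1)\,u'\mathcal E.\tag{10}$$

**Step 2: linearization.** Identify the cylinder conformally with an annulus in $\mathbb R^d$ by $|y|=e^r$. Let $\mathsf J$ be the complex structure. The variation $u=\epsilon e^{\xi r}$ corresponds to the variation $|y|^{\xi-2}\Gamma$ of the flat metric, where
$$\Gamma=n(\mathsf Jy\cdot dy)^2-|y|^2dy^2+(y\cdot dy)^2 .$$
The tensor $\Gamma$ is trace-free, divergence-free and annihilates $y$. So $|y|^{\xi-2}\Gamma$ is trace-free and divergence-free, and the flat linearization of $\mathcal O$ on it is $c_0\Delta^q$. The components of $\Gamma$ are harmonic quadratic polynomials, so
$$\Delta(|y|^s\Gamma)=s(s+d+2)|y|^{s-2}\Gamma .$$
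It follows that at $u=0$ the linearization of $\mathcal H$ is zero, and that of $\mathcal E$ is $c_0\chi(\partial_r)$, where
$$\chi(\xi)=\prod_{i=1}^q(\xi^2-4i^2).$$

Let $\mathcal H_2$ be the quadratic part of $\mathcal H$. Its polarization on the pair $e^{\xi r},e^{\zeta r}$ is $C(\xi,\zeta)e^{(\xi+\zeta)r}$ for a polynomial $C$. By (10), for some constant $\kappa\ne0$,
$$(\xi+\zeta)\,C(\xi,\zeta)=\kappa\big(\xi\chi(\zeta)+\zeta\chi(\xi)\big).$$
For roots $\xi,\zeta$ of $\chi$, this gives $C(\xi,\zeta)=0$ unless $\zeta=-\xi$, and $C(\xi,-\xi)=-\kappa\xi\chi'(\xi)\ne0$. Hence
$$\mathcal H_2\Big(\sum_{i=1}^q(a_ie^{2ir}+b_ie^{-2ir})\Big)=\sum_{i=1}^q\kappa_i\,a_ib_i,\qquad\text{with all }\kappa_i\ne0.\tag{11}$$

**Step 3: the boundary problem.** By (1) and $G$-invariance, the conditions $F_2=\dots=F_q=0$ at $r=0$ are equivalent to $u^{(l)}(0)=f_l(u(0))$ for $1\le l<q$, with certain smooth functions $f_l$. We have $f_l(0)=0$, because the round cylinder is PE at $r=0$ with $\sigma=\sinh r$. Put $f_0(\alpha)=\alpha$ and consider
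$$\mathcal E=0,\qquad u^{(l)}(0)=f_l(\alpha),\qquad(-1)^lu^{(l)}(L)=f_l(\beta)\qquad(0\le l<q).$$

The linearized problem is uniquely solvable. Indeed, for zero boundary data, $(-1)^q\int u\,\chi(\partial_r)u$ is a positive combination of the integrals $\int(u^{(l)})^2$, $0\le l\le q$.

The implicit function theorem in $C^d[0,L]$ therefore gives solutions $u_{\alpha,\beta}$ depending smoothly on small $(\alpha,\beta)$. They are real-analytic on $[0,L]$, since they solve a regular analytic ODE. By (10), $\mathcal H$ is constant on each solution. Its value is
$$Q_L(\alpha,\beta)+O(|(\alpha,\beta)|^3),$$
where $Q_L$ is $\mathcal H_2$ evaluated on the linearized solution.

**Step 4: solving $\mathcal H=0$.** For large $L$, the linearized solution for $(\alpha,\beta)=(1,\pm1)$ is $\sum_ib_i^\pm\big(e^{-2ir}\pm e^{-2i(L-r)}\big)$, where
$$\sum_{i=1}^qb_i^\pm\big((-2i)^l\pm(2i)^le^{-2iL}\big)=f_l'(0)\qquad(0\le l<q).$$
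Dropping the exponential terms leaves an invertible Vandermonde system. Its solution $b^\infty$ is nonzero, since $f_0'(0)=1$. Let $i_0$ be the least index with $b^\infty_{i_0}\ne0$. Then $b^\pm-b^\infty=O(e^{-2i_0L})$, and (11) gives
$$Q_L(1,\pm1)=\pm\kappa_{i_0}(b^\infty_{i_0})^2e^{-2i_0L}\,(1+o(1))\qquad(L\to\infty).$$

Fix $L$ so large that these two values have opposite signs. Then $\mathcal H$ changes sign, and hence has a zero, on every sufficiently small circle about the origin of the $(\alpha,\beta)$-plane. We obtain arbitrarily $C^d$-small functions $u\not\equiv0$ with $\mathcal O[g_u]=0$ and with $F_2=\dots=F_q=0$ on both boundary components.

**Step 5: these metrics are not formally PE.** Suppose $g_u$ were formally PE at both ends. The trace-free part of (9) is linear in $\sigma$. By averaging over $G$, we get near each end a defining function $\sigma(r)$ that satisfies it to infinite order. For functions of $r$ this equation is the system
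$$\sigma''=V_1\sigma,\qquad\tfrac12u'\sigma'+V_2\sigma=0,$$
where $V_1=\frac1n\operatorname{tr}P^\top-P_{rr}$ and $\operatorname{tf}P^\top=V_2\,\partial_uB_u$. Here $P^\top$ is the tangential part of $P$. The coefficients are analytic. Since $V_1=1$ when $u=0$, we may assume $V_1>0$.

Let $\sigma_0$ and $\sigma_L$ be nonzero solutions of the first equation vanishing at $0$ and at $L$ respectively. Up to constants they have the Taylor series of the two defining functions. So each satisfies the second equation to infinite order at one endpoint, and hence identically.

Because $V_1>0$, no nonzero solution of the first equation vanishes twice. So $\sigma_0$ and $\sigma_L$ are independent, and their Wronskian is nowhere zero. The second equation then forces $u'\equiv0$. But $\chi(0)\ne0$, so $u=0$ is the only small constant solution of $\mathcal E=0$. This contradicts $u\not\equiv0$. ∎
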